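# Simultaneously Structured Models: Lower Bounds for Every Semidefinite Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d\times d$ matrix of rank $r$ supported on a $k\times k$ block has $O(rk)$ degrees of freedom. Oymak, Jalali, Fazel, Eldar and Hassibi showed that combinations of the $\ell_1$ and nuclear norms can nevertheless require order $\min\{k^2,rd\}$ Gaussian measurements to recover it. They asked whether a new tractable relaxation could do better. We prove unconditional lower bounds for every convex regularizer with a semidefinite representation of a given size $R$. For polynomial $R$, no regularizer improves by more than a constant factor on the $\ell_1$ norm when $k\le d^{1/2-\epsilon}$, or on the nuclear norm when $k\ge r\sqrt d\log^2d$. For rank one we also determine the tradeoff between size and sample complexity. When $k\le d^{1/2-\epsilon}$, the optimal number of measurements is $\Theta(k^2\log^2d/\log R)$ for all $R$ between $d^3$ and $d^{ck}$, and an explicit hierarchy attains it. The method applies to general signal families, including low-rank tensors.

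## 1 Introduction

Convex programming recovers sparse vectors and low-rank matrices from nearly as few Gaussian measurements as they have degrees of freedom [2]. Signals with several structures at once behave differently. Oymak et al. [1] proved that minimizing a combination of structure-inducing norms is subject to the same lower bound as the best single norm. Mu et al. [3] and Kliesch et al. [4] developed this bound further.

The basic example is a $d\times d$ matrix that has rank $r$ and vanishes outside a $k\times k$ block. A nonconvex program recovers it from $O(rk+k\log d)$ measurements. If its entries and singular values are spread out, combinations of the $\ell_1$ and nuclear norms need $\Omega(\min\{k^2,rd\})$ [1].

Convexity alone does not cause this gap. The atomic norms of [5, 6] give near-optimal guarantees for sparse rank-one matrices, but no efficient way to compute them is known. The question raised in [1] is whether some tractable relaxation can use both structures.

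We study this question for all relaxations that can be written as semidefinite programs, with arbitrary auxiliary variables and coefficients. Table 1 summarizes the results.

| Regime | Combinations of norms [1] | Every regularizer of size $R$ | Attained by |
|---|---|---|---|
| $k\le d^{1/2-\epsilon}$, polynomial $R$ | $\Omega(k^2)$ | $\Omega(k^2\log d)$ | $\ell_1$ norm |
| $k\ge r\sqrt d\log^2 d$, polynomial $R$ | $\Omega(rd)$ | $\Omega(rd)$ | nuclear norm |
| $r=1$, $R=d^\ell$, $3\le\ell\le c_\epsilon k$, $k^2/\ell\le d^{1-\epsilon}$ | not applicable | $\Omega(k^2\log d/\ell)$ | Section 4 |

*Table 1: Measurements required for sparse and low-rank matrices.*

### 1.1 Contributions

**A lower bound for all semidefinite relaxations.** The bound depends only on the size of the program and on the inner products between typical signals. It uses no hardness assumption and no symmetry of the regularizer.

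**Sparse and low-rank matrices.** In the first two regimes of Table 1 we extend the barrier of [1] to all polynomial-size programs. In the first regime we also gain a factor $\log d$, which makes the bound sharp.

**The tradeoff between size and measurements.** For rank one we give matching upper bounds. They interpolate between the $k^2\log d$ measurements of the $\ell_1$ norm and the $k\log d$ measurements of the atomic norms.

### 1.2 Applications

**Lifted sparse problems.** Sparse phase retrieval and sparse PCA both lead to a matrix $aa^T$ with $a$ sparse. Li and Voroninski [7] found a quadratic barrier for the $\ell_1$-plus-trace program under quadratic measurements. Our results concern the same signals under Gaussian linear measurements.

**Low-rank tensors.** The square norm of [3] recovers a rank-one tensor of order $p$ from $O(d^{\lceil p/2\rceil})$ measurements. We show that for even $p$ this is optimal among polynomial-size programs, up to logarithms.

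**Time and data.** Chandrasekaran and Jordan [8] proposed trading computation for samples by varying the relaxation. Corollary 3.2 identifies the best such trade for one model.

### 1.3 Outline of the paper

Section 2 defines the recovery programs and Section 3 states the results. Section 4 proves the upper bound. Sections 5 and 6 prove the general and the matrix lower bounds. Section 7 lists what remains open, and the appendix proves a smoothing lemma.

## 2 Problem Setup

The letters $c,C$ denote positive absolute constants, and dimensions are assumed to exceed an absolute constant. For a matrix, $\|\cdot\|_1$ is the entrywise $\ell_1$ norm, $\|\cdot\|_{1,2}$ is the sum of the Euclidean norms of the columns, and $\|\cdot\|$ is the operator norm.

Let $g$ be a standard Gaussian vector in $\mathbb R^n$. The Gaussian width of a bounded set is $w(K)=\mathbb E\sup_{x\in K}\langle g,x\rangle$. For a matrix-valued function of $g$, write $\|\Phi\|_p=(\mathbb E\|\Phi(g)\|_F^p)^{1/p}$. With $g'$ an independent copy of $g$, the noise operator is
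$$T_t\Phi(g)=\mathbb E_{g'}\Phi\big(e^{-t}g+\sqrt{1-e^{-2t}}\,g'\big).$$
These operators form a semigroup of contractions for $\|\cdot\|_2$.

We use three standard facts [19, 20].

- **Concentration.** A 1-Lipschitz function of $g$ exceeds its mean by $t$ with probability at most $e^{-t^2/2}$.
- **Hypercontractivity.** A Hilbert-valued combination $\psi$ of Hermite polynomials of degree $j$ satisfies $\|\psi\|_4\le3^{j/2}\|\psi\|_2$.
- **Gordon's inequalities.** Let $\mathcal A$ be an $m\times n$ standard Gaussian matrix. If $\mathcal S$ lies in the centered ball of radius $\rho$, then
$$\mathbb E\min_{\|y\|_2=1}\sup_{z\in\mathcal S}\langle y,\mathcal Az\rangle\ge w(\mathcal S)-\rho\sqrt m.\tag{2.1}$$
If $\mathcal S$ lies on the unit sphere, then
$$\mathbb E\inf_{z\in\mathcal S}\|\mathcal Az\|_2\ge\sqrt{m-1}-w(\mathcal S).\tag{2.2}$$

### 2.1 Convex recovery program

Let $f:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ be chosen independently of the Gaussian matrix $\mathcal A$. Side constraints are encoded by the value $+\infty$. We say that $f$ *recovers* $x_0$ if $f(x_0)<\infty$ and $x_0$ is the unique solution of
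$$\text{minimize } f(x)\quad\text{subject to}\quad\mathcal Ax=\mathcal Ax_0 .$$

**Definition 2.1 (Size).** A set has size $R$ if it is an affine image of an affine slice of the cone of positive semidefinite (PSD) matrices of order at most $R$. A regularizer has size $R$ if each of its sublevel sets does.

Sizes add under intersection, and the Euclidean ball in $\mathbb R^n$ has size $n+1$. The $\ell_1$, $\ell_{1,2}$ and nuclear norms on $d\times d$ matrices have size $O(d^2)$, as does the PSD constraint.

Some exceptional signals must be allowed in a lower bound, since $f(x)=\|x-x_0\|_2$ recovers $x_0$ without any measurements.

**Definition 2.2 (Required measurements).** Let $\mu$ be a finitely supported distribution on unit vectors. Programs of size $R$ *need $M$ measurements for $\mu$* if the following holds for every $f$ of size $R$. Outside a set of signals of $\mu$-measure at most $1/R$, each signal is recovered from $m\le M$ measurements with probability at most $e^{-M}$.

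## 3 Main Results: Theorem Statements

Throughout, $L(H)=\lceil C_0H\log^2H\rceil$, where $C_0$ is the absolute constant of Lemma 5.1.

### 3.1 General simultaneously structured signals

**Theorem 3.1 (General lower bound).** *Let $R\ge3n$ and $H\ge\log R$, and let $x,x'$ be independent samples from $\mu$. Suppose that $\lambda^2\ge CH$ and*
$$\sum_{j=0}^{2L(H)}\frac{\lambda^{2j}}{j!}\,\mathbb E|\langle x,x'\rangle|^j\le e^{2H}.\tag{3.1}$$
*Then programs of size $R$ need $c\lambda^2$ measurements for $\mu$.*

Apart from the absolute value, the sum in (3.1) is the squared norm of the low-degree likelihood ratio for detecting $\lambda x$ in Gaussian noise [10]. That quantity is commonly used to predict hardness. Here it gives an unconditional bound.

**Corollary 3.1 (Tensors).** *Fix $p\ge3$, and let $R\ge3d^p$ be bounded by a fixed power of $d$. Let $\mu$ be the law of $u^{\otimes p}$, with $u$ uniform on $\{\pm d^{-1/2}\}^d$. For large $d$, programs of size $R$ need $(d/\log d)^{p/2}$ measurements for $\mu$.*

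*Proof.* Khintchine's inequality gives $\mathbb E|\langle x,x'\rangle|^j\le(pj/d)^{pj/2}$. Take $H=\log R$ and $\lambda^2=c_pd^{p/2}/L(H)^{p/2-1}$ with $c_p$ small. The $j$th term of (3.1) is then at most $(j/2e)^j/j!\le2^{-j}$. ∎

### 3.2 Simultaneously Sparse and Low-rank Matrices

Now $n=d^2$. A matrix is *$k$-supported* if it vanishes outside a $k\times k$ principal submatrix. An arbitrary $k\times k$ block lies in a principal submatrix of order at most $2k$.

**Theorem 3.2 (Sparse and low-rank recovery).** *Let $R\ge d^3$.*

**(a) Sparse regime.** *For each $0<\epsilon<1$ there is $c_\epsilon>0$ such that the following holds for large $d$. Let $X_0$ be any $k$-supported matrix with $\|X_0\|_F=1$. Let $\mu$ be the law of $\Pi X_0\Pi^T$ for a uniform permutation matrix $\Pi$. If*
$$k^2\le d^{1-\epsilon}\log R\qquad\text{and}\qquad\log R\le c_\epsilon\|X_0\|_1\log d,$$
*then programs of size $R$ need $c_\epsilon\|X_0\|_1^2\log^2d/\log R$ measurements for $\mu$.*

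**(b) Arbitrary sparsity.** *Let $r\le k\le d$, and put*
$$H=r^2+\log R,\qquad m_0=\min\Big\{rd,\ \frac{rk^2}{H\log^2H}\Big\}.$$
*If $m_0\ge CH$, then programs of size $R$ need $cm_0$ measurements for an explicit distribution on $k$-supported PSD matrices of rank at most $r$.*

**(c) Upper bound.** *For $1\le\ell\le k$ there is an explicit regularizer of size $(2d)^{2\ell+3}$ with the following property. For every $k$-sparse unit vector $a$, it recovers $aa^T$ with probability at least $1-e^{-cm}$ whenever $m\ge Ck^2\log d/\ell$.*

**Remark.** If $f$ is constant on the support of $\mu$, the proofs leave no exceptional signals. In particular, for permutation-invariant $f$, part (a) applies to $X_0$ itself.

This covers the programs of [1]. If a monotone function of several norms recovers $X_0$, then so does $\max_i\|X\|_{(i)}/\|X_0\|_{(i)}$. For the norms of [1], with or without the PSD constraint, this maximum is invariant and has size $O(d^2)$. Hence, for $k\le d^{1/2-\epsilon}$ and $\|X_0\|_1$ above a constant, the bound $\|X_0\|_1^2$ of [1, Theorem 3.3(c1)] improves to $\|X_0\|_1^2\log d$.

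Let $m^\star(d,k,R)$ be the least $m$ for which some regularizer of size $R$ recovers each $aa^T$, with $a$ a $k$-sparse unit vector, with probability at least $1/2$.

**Corollary 3.2 (Optimal tradeoff).** *Let $R\ge d^3$ and let $d$ be large. If $k^2\le d^{1-\epsilon}\log R$ and $\log R\le c_\epsilon k\log d$, then, up to factors depending only on $\epsilon$,*
$$m^\star(d,k,R)\asymp\frac{k^2\log^2d}{\log R}.$$
*For every $k\le d$, if $\log R\le k/\log^2d$, then*
$$c\min\Big\{d,\frac{k^2}{\log R\,(\log\log R)^2}\Big\}\le m^\star(d,k,R)\le C\min\Big\{d,\frac{k^2\log^2d}{\log R}\Big\}.$$

*Proof.* For the lower bounds, use (a) with $a$ having $k$ nonzero entries of equal magnitude, and (b) with $r=1$. For the upper bounds, the nuclear norm succeeds with $O(d)$ measurements and the $\ell_1$ norm with $O(k^2\log d)$ [2]. If $R\ge(2d)^5$, use (c) with $\ell\asymp\log R/\log d$. ∎

**Comparison to existing literature.** The bounds of [1, 3, 4] concern combinations of given norms. Lower bounds for sparse and tensor PCA [12, 13] concern one particular family of relaxations, the sum-of-squares hierarchy. The shape of our tradeoff agrees with the algorithms and low-degree predictions for sparse PCA in [9].

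Lee, Raghavendra and Steurer [14] proved lower bounds for general semidefinite relaxations, and Kothari and Lin [15] recently made the bounds for constraint satisfaction exponential; see also [16]. The bounds of [14, 15] exhibit a bad objective function by hiding a small instance among many variables. Sample complexity instead requires a bound for a typical Gaussian objective.

Our smoothing tool, Lemma 5.1, is the Gaussian counterpart of [15, Lemma 3.3], and its proof uses their decomposition. The new step is to pair that tool with planted Gaussian models to bound a Gaussian width. The test functions come from pseudo-calibration [11], including the truncation by vertices in Section 6.1. Pseudo-calibration was applied to general linear relaxations of random constraint satisfaction problems in [17].

## 4 Upper bounds

We replace the $\ell_1$ norm by a lifted version, related to the copositive hierarchy of [21]. The weights follow the atomic norm of [6], and the analysis uses Maurey's sampling idea.

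Let $\Omega=\{\pm e_1,\dots,\pm e_d\}$. Call $\pi:\Omega^{2\ell+2}\to[0,\infty)$ *admissible* if it is symmetric in its arguments and the matrix $(\pi(\xi,\xi',\omega))_{\xi,\xi'\in\Omega}$ is PSD for every $\omega\in\Omega^{2\ell}$. Sums against $\pi$ run over $(\xi_1,\dots,\xi_{2\ell+2})$. Define
$$\|X\|_{[\ell]}=\min\Big\{\sum\pi:\ \pi\text{ admissible},\ \sum\pi\,\xi_1\xi_2^T=X\Big\},$$
$$f(X)=\operatorname{tr}X+k^{-1/2}\|X\|_{1,2}+k^{-1}\|X\|_{[\ell]},$$
where $\min\emptyset=\infty$. Counting constraints shows that $f$ has size $(2d)^{2\ell+3}$. It is finite only on PSD matrices.

*Proof of Theorem 3.2(c).* Let $X_0=aa^T$, $S=\operatorname{supp}a$ and $s=\operatorname{sgn}a$. Let $P_2$ project onto the coordinates outside $S$, and put $P_1=I-aa^T-P_2$.

**Descent directions.** Let $p$ give mass $|a_i|/\|a\|_1$ to $s_ie_i$. Then $\|a\|_1^2\,p^{\otimes(2\ell+2)}$ is admissible, so $\|X_0\|_{[\ell]}\le\|a\|_1^2$. Thus the matrix
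$$Y=aa^T+k^{-1/2}as^T+k^{-1}ss^T$$
satisfies $f(X_0)\le\langle Y,X_0\rangle$ and $\|Y\|_F\le3$.

Suppose $f(X)\le f(X_0)$. Let $\pi$ be optimal for $X$, and put $\Delta=X-X_0$. Then
$$\sigma:=f(X)-\langle Y,X\rangle\le3\|\Delta\|_F.$$
The three terms of $f$ make nonnegative contributions to $\sigma$:
$$\operatorname{tr}X-a^TXa=\operatorname{tr}\big((P_1+P_2)X\big)\le\sigma,$$
$$\|P_2Xa\|_1\le\|X\|_{1,2}-a^TXs\le\sqrt k\,\sigma,$$
$$\sum\pi\|P_2\xi_1\|_2^2\le\sum\pi\,\big(1-\langle s,\xi_1\rangle\langle s,\xi_2\rangle\big)\le k\sigma .$$

For $\omega=(\xi_3,\dots,\xi_{2\ell+2})$, let $z$ and $z'$ be the averages of $P_2\xi_i$ over the first and second halves of $\omega$. Both vectors are $\ell$-sparse. By the symmetry of $\pi$,
$$\sum\pi\|z'\|_2^2=\sum\pi\|z\|_2^2=\frac1\ell\sum\pi\|P_2\xi_1\|_2^2+\Big(1-\frac1\ell\Big)\operatorname{tr}(P_2X)\le\frac{2k\sigma}\ell.\tag{4.1}$$

**Gaussian width.** Let $\mathcal T=\{ah^T+ha^T:\operatorname{supp}h\subseteq S\}$, which has dimension at most $k$. Then
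$$\Delta=\mathcal P_{\mathcal T}\Delta+(aa^TXP_2+P_2Xaa^T)+\sum_{i,j\in\{1,2\}}P_iXP_j .$$
For a standard Gaussian matrix $G$, put
$$\gamma_1=\max_{|J|\le\ell}\|G_{S,J}\|,\qquad\gamma_2=\max_{|I|,|J|\le\ell}\|G_{I,J}\|.$$
Using $P_2XP_2=\sum\pi\,zz'^T$ for the last estimate, we have
$$\langle G,\mathcal P_{\mathcal T}\Delta\rangle\le\|\mathcal P_{\mathcal T}G\|_F\|\Delta\|_F,\qquad\langle G,aa^TXP_2\rangle\le\|G^Ta\|_\infty\sqrt k\,\sigma,$$
$$\langle G,P_1XP_1\rangle\le\|G_{S,S}\|\,\sigma,\qquad\langle G,P_2XP_2\rangle\le2\gamma_2k\sigma/\ell .$$

For the mixed term, let $\pi_\omega$, $y_\omega$ and $X_\omega$ be the sums of $1$, $\xi_1$ and $\xi_1\xi_2^T$ against $\pi(\cdot,\cdot,\omega)$. Cauchy–Schwarz for this PSD form gives $\|P_1y_\omega\|_2^2\le\pi_\omega\operatorname{tr}(P_1X_\omega)$. Since $P_1XP_2=\sum_\omega P_1y_\omega z^T$, (4.1) yields
$$\langle G,P_1XP_2\rangle\le\gamma_1\sum_\omega\sqrt{\operatorname{tr}(P_1X_\omega)}\sqrt{\pi_\omega}\,\|z\|_2\le\gamma_1\sqrt{2k/\ell}\;\sigma .$$
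The transposed terms are bounded in the same way.

An $i\times j$ Gaussian matrix has expected norm at most $\sqrt i+\sqrt j$. Concentration and a union bound give $\mathbb E\gamma_1\le C\sqrt{k+\ell\log d}$ and $\mathbb E\gamma_2\le C\sqrt{\ell\log d}$. Also $\mathbb E\|G^Ta\|_\infty\le C\sqrt{\log d}$.

Adding the estimates and using $\ell\le k$, the set of normalized directions $\Delta/\|\Delta\|_F$ has width at most $Ck\sqrt{\log d/\ell}$. By (2.2) and concentration, it misses $\ker\mathcal A$ with the stated probability. ∎

## 5 General Simultaneously Structured Model Recovery

### 5.1 Preliminary Lemmas

The first lemma says that a PSD-valued function is close to a low-degree square after smoothing. It is proved in the appendix.

**Lemma 5.1 (Smoothing).** *Let $H\ge3$, and let $A(g)$ be a PSD $N\times N$ matrix with $\|A\|_2<\infty$. There is a matrix polynomial $\Phi$ with $N$ columns and degree at most $L(H)$ such that*
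$$\|T_3A-\Phi^T\Phi\|_2\le\sqrt N\,e^{-6H}\|A\|_2 .$$

The second is the usual factorization associated with a semidefinite representation [18].

**Lemma 5.2 (Factorization).** *Let $K$ be bounded, nonempty and of size $N$, and put $h(g)=\sup_{x\in K}\langle g,x\rangle$. Let $\bar h\ge h$ be measurable and let $F\subseteq K$ be finite. There are PSD matrices $A(g)$ and $B_x$ of order at most $N+1$, with $A$ measurable, such that*
$$\bar h(g)-\langle g,x\rangle=\operatorname{tr}(A(g)B_x)\qquad(x\in F).$$

*Proof.* Write $K$ as the image under an affine map $\phi$ of a slice of the PSD cone. After passing to the smallest face containing the slice, we may assume that the slice has a positive definite point. Strong duality gives, for each $g$, a PSD matrix $A_0$ with $h(g)-\langle g,\phi(Y)\rangle=\operatorname{tr}(A_0Y)$ on the slice.

Choose a preimage $Y_x$ of each $x\in F$. Set $B_x=Y_x\oplus1$ and $A=A_0\oplus(\bar h-h)$. For these fixed $B_x$, choosing the PSD solution $A(g)$ of least Frobenius norm makes $A$ measurable. ∎

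### 5.2 A criterion for failure

The function $q_x$ below imitates the density of a Gaussian vector shifted toward $x$. It may take negative values, but it must be nearly nonnegative against low-degree squares.

**Proposition 5.1.** *Let $R\ge3n$, $H\ge\log R$ and $\lambda\ge C\sqrt H$. Suppose that square-integrable functions $q_x(g)$, for $x\in\operatorname{supp}\mu$, have these properties.*

1. *$\mathbb E_gq_x=1$ and $\mathbb E_g[q_x\langle g,x\rangle]=\lambda$.*
2. *$\mathbb E_{x,x'}\big|\mathbb E_g[q_xq_{x'}]\big|\le e^{2H}$.*
3. *For each matrix polynomial $\Phi$ of degree at most $L(H)$, there are numbers $\varepsilon_x\ge0$ with $\mathbb E_g[q_x\Phi^T\Phi]\succeq-\varepsilon_xI$ and $\mathbb E_x\varepsilon_x\le R^{-4}\|\Phi\|_4^2$.*

*Then programs of size $R$ need $c\lambda^2$ measurements for $\mu$.*

*Proof.* Fix $f$ of size $R$. The signals $x_0$ with $\mu\{x:f(x)\le f(x_0)\}<1/R$ have total measure at most $1/R$. Fix any other signal $x_0$ with $f(x_0)<\infty$, and put
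$$K=\{x:f(x)\le f(x_0),\ \|x\|_2\le1\},\qquad w=w(K).$$
Then $\mu(K)\ge1/R$, and $K$ has size $R+n+1$.

**Normalization.** The support function $h$ of $K$ is 1-Lipschitz. Put $\bar h=\max\{h,\,w+4\sqrt H\}$ and $W=w+4\sqrt H+2$. Integrating the concentration bound gives
$$\|\bar h-w-4\sqrt H\|_2\le\sqrt2\,e^{-4H}.\tag{5.1}$$

Apply Lemma 5.2 with $F=K\cap\operatorname{supp}\mu$, obtaining matrices of order $N\le2R$. Let $\bar B$ be the mean of $B_x$ under $\mu(\cdot\mid K)$. Restrict to the range of $\bar B$, which contains the range of every $B_x$. Replacing $B_x$ by $\bar B^{-1/2}B_x\bar B^{-1/2}$ and $A$ by $\bar B^{1/2}A\bar B^{1/2}$, we may assume $\bar B=I$.

Averaging the factorization now gives $\operatorname{tr}A(g)=\bar h(g)-\langle g,\bar x\rangle$ for some $\bar x$ in the unit ball. Hence $\|A\|_2\le W$.

Let $\mu'$ be $\mu$ conditioned on $x\in K$ and $\operatorname{tr}B_x\le4R$. Markov's inequality gives $\mu'\le2R\mu$. By property 2, the functions $\bar q=\mathbb E_{\mu'}q_x$ and $M=\mathbb E_{\mu'}[q_xB_x]$ satisfy
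$$\|\bar q\|_2\le2Re^H\le2e^{2H},\qquad\|M\|_2\le8R^2e^H\le8e^{3H}.$$

**The width of $K$.** Apply $T_3$ to the factorization, multiply by $q_x$, and average over $g$ and $x\sim\mu'$. Property 1 and (5.1) give
$$\mathbb E\operatorname{tr}(M\,T_3A)=\mathbb E[\bar q\,T_3\bar h]-e^{-3}\lambda\le W-e^{-3}\lambda.\tag{5.2}$$

By Lemma 5.1, $T_3A=\Phi^T\Phi+E$ with $\|E\|_2\le e^{-5H}W$. Moreover,
$$\|\Phi\|_4^2\le\sqrt N\,\|\Phi^T\Phi\|_2\le2\sqrt{2R}\,W.$$
Property 3 therefore gives
$$\mathbb E\operatorname{tr}(M\,T_3A)\ge-4R\,\mathbb E_{\mu'}\varepsilon_x-\|M\|_2\|E\|_2\ge-\big(16\sqrt2\,R^{-3/2}+8e^{-2H}\big)W\ge-W .$$
Comparing with (5.2) shows $2W\ge e^{-3}\lambda$. Since $\lambda\ge C\sqrt H$, we obtain $w\ge\lambda/50$.

**Failure of recovery.** Append an independent Gaussian row to $\mathcal A$ to form $\mathcal A'$. The set $K-x_0$ has width $w$ and radius at most 2. By (2.1) and concentration,
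$$\min_{\|y\|_2=1}\sup_{z\in K-x_0}\langle y,\mathcal A'z\rangle>0$$
except with probability $\exp(-(w-2\sqrt{m+1})^2/8)$. For a small enough $c$ and $m\le c\lambda^2$, this probability is at most $e^{-c\lambda^2}$.

When the minimum is positive, the convex set $\mathcal A'(K-x_0)$ contains a neighborhood of the origin. In particular it contains $(0,\dots,0,\delta)$ for some $\delta>0$. This gives a point $x\ne x_0$ with $\mathcal Ax=\mathcal Ax_0$ and $f(x)\le f(x_0)$. ∎

**Remark.** If $f$ is positively homogeneous, the last step can be applied to $K/2-x_0$. It then produces a feasible $x$ with $f(x)\le f(x_0)/2$, so the failure is not caused by ties.

### 5.3 Proof of Theorem 3.1

Let $L=L(H)$, and let $\mathrm{He}_j$ be the monic Hermite polynomials. Set
$$q_x(g)=\sum_{j=0}^{2L}\frac{\lambda^j}{j!}\mathrm{He}_j(\langle g,x\rangle).$$
This is the projection of the density $e^{\lambda\langle g,x\rangle-\lambda^2/2}$ onto polynomials of degree at most $2L$. Hence $\mathbb E[q_xP]=\mathbb EP(g+\lambda x)$ for every such polynomial $P$. This gives property 1, and property 3 with $\varepsilon_x=0$. Finally,
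$$\mathbb E[q_xq_{x'}]=\sum_{j\le2L}\frac{\lambda^{2j}\langle x,x'\rangle^j}{j!},$$
so (3.1) gives property 2. ∎

## 6 Proofs for Section 3.2

### 6.1 Proof of Theorem 3.2(a)

Using Theorem 3.1 here would lose a power of $\log H$. We avoid the loss by truncating according to the number of rows and columns involved, rather than by degree.

Decreasing $k$ if necessary, assume that exactly $k$ indices label a nonzero row or column of $X_0$. For $X\sim\mu$, the corresponding set $S$ is a uniform $k$-subset of $[d]$. Put
$$D=2\Big\lceil\frac{40\log R}{\epsilon\log d}\Big\rceil,\qquad H=2D\log d,\qquad\theta^2=\frac{\epsilon^2\log d}{100D},\qquad\lambda=\theta\|X_0\|_1 .$$
For small enough $c_\epsilon$, the hypotheses give $D\le\|X_0\|_1\le k$ and $\lambda^2\ge CH$. Also
$$\lambda^2\ge\frac{\epsilon^3\|X_0\|_1^2\log^2d}{8100\log R}.$$
They further imply $k\le d^{1-\epsilon}\log d$. Thus $L=L(H)\le CD\log^3d\le d/2$ for large $d$. It remains to construct the functions of Proposition 5.1.

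For $U\subseteq S$, let $Z_U$ equal $\theta\operatorname{sgn}X$ on $U\times U$ and zero elsewhere. Let
$$\rho_U(g)=\exp\big(\langle Z_U,g\rangle-\|Z_U\|_F^2/2\big)$$
be the density of $g+Z_U$ with respect to the Gaussian measure. For $|U|\le D$ and $p\ge1$,
$$\|\rho_U\|_p\le e^{p\theta^2D^2/2}=d^{\,p\epsilon^2D/200}.\tag{6.1}$$
Define
$$q_X=\sum_{V\subseteq S,\ |V|\le D}\ \sum_{U\subseteq V}(-1)^{|V\setminus U|}\rho_U .$$

**Properties 1 and 2.** We have $\mathbb E\rho_U=1$ and $\mathbb E[\rho_Ug_{ij}]=\theta\operatorname{sgn}(X_{ij})\mathbf 1_{\{i,j\}\subseteq U}$. After the alternating sum, only $V=\emptyset$ contributes to $\mathbb Eq_X$, and only $V=\{i,j\}$ contributes to $\mathbb E[q_Xg_{ij}]$. This proves property 1.

The definition of $q_X$ has at most $(2k+1)^D$ terms. By (6.1), $\|q_X\|_2\le d^{2D}=e^H$, which proves property 2.

**Property 3.** Let $\Phi$ have degree at most $L$, and set
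$$\Phi_V(g)=\sum_{U\subseteq V}(-1)^{|V\setminus U|}\Phi(g+Z_U),\qquad a_j=\sum_{V\subseteq S,\ |V|=j}\|\Phi_V\|_2 .$$
Since $\Phi(g+Z_U)=\sum_{V\subseteq U}\Phi_V(g)$, we have
$$\mathbb E[\rho_U\Phi^T\Phi]=\sum_{V,V'\subseteq U}\mathbb E[\Phi_V^T\Phi_{V'}].$$
Möbius inversion gives
$$\mathbb E[q_X\Phi^T\Phi]=\sum_{V,V'\subseteq S,\ |V\cup V'|\le D}\mathbb E[\Phi_V^T\Phi_{V'}].$$
The terms with $|V|,|V'|\le D/2$ sum to a PSD matrix. The remaining terms have total operator norm at most
$$\varepsilon_X=2\Big(\sum_{j\le D}a_j\Big)\Big(\sum_{D/2<j\le D}a_j\Big).$$

To estimate $a_j$, let $\mathbb E_i$ integrate out row $i$ and column $i$ of $g$, and put $\Gamma_V=\prod_{i\in V}(I-\mathbb E_i)$. This operator keeps exactly the Hermite monomials that involve every index in $V$. A monomial of degree at most $L$ involves at most $2L$ indices. So, for a uniform $j$-subset $V$ of $[d]$,
$$\mathbb E_V\|\Gamma_V\Phi\|_2^2\le(2L/d)^j\|\Phi\|_2^2.\tag{6.2}$$
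Also $\|\Gamma_V\Phi\|_4\le2^j\|\Phi\|_4$, since each $\mathbb E_i$ is a contraction.

The alternating sum defining $\Phi_V$ annihilates any function that does not depend on row $i$ or column $i$, for some $i\in V$. We may therefore replace $\Phi$ by $\Gamma_V\Phi$ in that sum. For $|V|=j\le D$, Hölder's inequality and (6.1) give
$$\begin{aligned}\|\Phi_V\|_2^2&\le4^j\max_{U\subseteq V}\mathbb E\big[\rho_U\|\Gamma_V\Phi\|_F^2\big]\\&\le4^j\max_{U\subseteq V}\|\rho_U\|_{4/\epsilon}\,\|\Gamma_V\Phi\|_2^{2-\epsilon}\|\Gamma_V\Phi\|_4^{\epsilon}\\&\le8^jd^{\epsilon D/50}\|\Gamma_V\Phi\|_2^{2-\epsilon}\|\Phi\|_4^\epsilon .\end{aligned}$$

A uniform $j$-subset of the random set $S$ is uniform in $[d]$. Cauchy–Schwarz, Jensen's inequality and (6.2) yield
$$\mathbb E_Xa_j^2\le d^{\epsilon D/50}\Big(\frac{\zeta^j}{j!}\Big)^2\|\Phi\|_4^2,\qquad\zeta^2=8k^2(2L/d)^{1-\epsilon/2}.$$
Since $k^2\le d^{1-\epsilon}D\log d$, we have $\zeta^2\le CD^2d^{-\epsilon/2}\log^4d$. For large $d$, this gives $2e\zeta/D\le d^{-\epsilon/5}$.

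Finally, $\sum_j\zeta^j/j!=e^\zeta$ and $\sum_{j>D/2}\zeta^j/j!\le e^\zeta(2e\zeta/D)^{D/2}$. By the Cauchy–Schwarz and triangle inequalities in $L^2(\mu)$,
$$\mathbb E_X\varepsilon_X\le2e^{2\zeta}d^{\epsilon D/50-\epsilon D/10}\|\Phi\|_4^2\le d^{-\epsilon D/20}\|\Phi\|_4^2\le R^{-4}\|\Phi\|_4^2 .$$
This proves property 3. ∎

### 6.2 Proof of Theorem 3.2(b)

Fix $k$ disjoint groups of $b=\lfloor d/k\rfloor$ rows. Form $U\in\mathbb R^{d\times r}$ by choosing one uniform row in each group and filling it with independent signs. All other rows are zero. Let $\mu$ be the law of $X=UU^T/\|UU^T\|_F$.

We have $\|UU^T\|_F\ge\operatorname{tr}(UU^T)/\sqrt r=k\sqrt r$. Thus two independent copies satisfy
$$0\le\langle X,X'\rangle\le\frac{\|P\|_F^2}{rk^2},\qquad P=U^TU'=\sum_{i=1}^k\beta_i\,\xi_i\xi_i'^T .$$
Here the $\beta_i$ are Bernoulli$(1/b)$ variables and the $\xi_i,\xi_i'$ are sign vectors, all independent. Put $\nu=k/b\le2k^2/d$.

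Let $\|Z\|_F=1$ and $0<t\le1/2$. Replacing signs by Gaussians can only increase the following exponential moment, so
$$\mathbb Ee^{t\xi^TZ\xi'}\le\prod_i\big(1-t^2\sigma_i(Z)^2\big)^{-1/2}\le(1-t^2)^{-1/2}\le1+t^2,$$
where the $\sigma_i(Z)$ are the singular values. Therefore $\mathbb Ee^{t\langle Z,P\rangle}\le e^{t^2\nu}$. A $1/2$-net of the unit sphere in $\mathbb R^{r\times r}$ gives
$$\mathbb Ee^{t\|P\|_F/2}\le5^{r^2}e^{t^2\nu}.$$
For $p\ge r^2$, take $t=\min\{1/2,\sqrt{p/\nu}\}$ and use $y^p\le(2p/et)^pe^{ty/2}$. This gives
$$(\mathbb E\|P\|_F^p)^{2/p}\le(10p/t)^2\le400\,p(p+\nu).$$

Let $L=L(H)$ and
$$\lambda^2=\frac{rk^2}{6000(5L+\nu)}\ge cm_0.$$
For $j\le2L$, apply the moment bound with $p=2j+r^2\le5L$. The $j$th term of (3.1) is at most
$$\frac{(p/15)^j}{j!}\le15^{-j}e^p\le2^{-j}e^{r^2}.$$
The sum is at most $2e^{r^2}\le e^{2H}$, and Theorem 3.1 applies. ∎

## 7 Discussion

**Large rank at intermediate sparsity.** One would like the bound $\min\{k^2,rd\}$ for polynomial-size programs at every $k$ and $r$. We obtain it up to logarithms for bounded rank, and for any rank outside the window $\sqrt d<k<r\sqrt d$. Inside the window, Theorem 3.2(b) with rank $\lfloor k/\sqrt d\rfloor$ gives only $k\sqrt d$, up to logarithms. There the stronger bound of [1] remains confined to combinations of norms.

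**The transition between the two regimes.** For rank one, when $k^2/\log R$ lies between $d^{1-\epsilon}$ and $d(\log\log R)^2$, the bounds of Corollary 3.2 differ by logarithmic factors.

**Other programs and ensembles.** We do not treat convex functions without small semidefinite representations, regularizers built from the measurement matrix, or non-Gaussian measurements. The general theorem of [1] allows arbitrary norms, so ours does not formally contain it.

## Appendix A: Proof of Lemma 5.1

Kothari and Lin [15] use the following dyadic decomposition and recursion for bounded functions on the Boolean cube. We give a Gaussian $L^2$ version, since our factors need not be bounded.

**A splitting inequality.** Let $\psi$ be a square-integrable Hilbert-valued function of $\sum_i\sqrt{p_i}\,g_i$, where the $g_i$ are independent standard Gaussian vectors. Let $\psi_{\mathbf l}$ be its component of Hermite degree $l_i$ in each $g_i$. Then
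$$\sum_{\mathbf l}\prod_iz_i^{l_i}\,\|\psi_{\mathbf l}\|_2^2\le\|\psi\|_2^2\qquad\text{if }z_i\ge0\text{ and }\sum_ip_i(z_i-1)\le0.\tag{A.1}$$
To see this, suppose first that $\psi$ has Hermite degree exactly $l$. For $z_i\in[0,1]$, Mehler's formula shows that the left side equals $(\sum p_iz_i/\sum p_i)^l\|\psi\|_2^2$. This is a polynomial identity, so it holds for all $z_i$. Summing over $l$ proves (A.1).

**The decomposition.** Assume $\|A\|_2\le1$. Let $J$ be the least integer with $2^J\ge140H$. For $0\le j\le J$, put
$$t_j=2^{j-J},\qquad\tau_j=t_0+\dots+t_j<2t_j,\qquad p_j=e^{-2\tau_{j-1}}-e^{-2\tau_j},$$
with $\tau_{-1}=0$. Put $b_0=0$ and $b_j=8(j+1)^22^j$ for $j\ge1$. Let $L=4b_J$, which is at most $C_0H\log^2H$ for an absolute constant $C_0$.

Let $\Sigma$ consist of all $\Phi^T\Phi$, where $\Phi$ is a matrix polynomial with $N$ columns and degree at most $L$. Allowing $\Phi$ to map into an arbitrary Hilbert space gives the same set, because its coefficients have a finite-dimensional joint range. It follows that $\Sigma$ is a convex cone preserved by every $T_t$.

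Define
$$\Psi_j=A^{1/2}\Big(e^{-\tau_j}g+\sum_{i\le j}\sqrt{p_i}\,g_i\Big),$$
and expand it in Hermite polynomials of $g_0,\dots,g_j$. Let $\Phi_j$ be the part with $l_i\le b_i$ for all $i\le j$. Let $F_j$ be the part with $l_i\le b_i$ for $i<j$ and $l_j>b_j$. Set
$$Q_j=\mathbb E[\Phi_j^T\Phi_j\mid g],\qquad E_j=\mathbb E[F_j^TF_j\mid g],\qquad Q_{-1}=A.$$
Substituting $e^{-t_j}g+\sqrt{1-e^{-2t_j}}\,g_j$ for $g$ takes $\Psi_{j-1}$ to $\Psi_j$. Orthogonality therefore gives $T_{t_j}Q_{j-1}=Q_j+E_j$. Hence, for $t\ge2$,
$$T_tA=T_{t-\tau_J}Q_J+\sum_{j=0}^JT_{t-\tau_j}E_j.\tag{A.2}$$

**The first remainder.** Let $Y,Y'$ be conditionally independent copies of $\Psi_0$ given $g$. Then $E_0=\frac12\mathbb E[(Y-Y')^2\mid g]$.

In an eigenbasis of $Y-Y'$, with eigenvalues $\delta_i$, the diagonal entries of $Y^2-Y'^2$ are $\delta_i(Y+Y')_{ii}$. Positivity gives $(Y+Y')_{ii}\ge|\delta_i|$. Thus
$$\operatorname{tr}(Y-Y')^4\le\|Y^2-Y'^2\|_F^2\le\|Y^2\|_F^2+\|Y'^2\|_F^2 .$$
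By Jensen's inequality, $\|E_0\|_2\le2^{-1/2}$.

**The later remainders.** Fix $j\ge1$, a value of $g$, and $v\in\mathbb R^N$. Since $p_j\le2p_{j-1}$, we may apply (A.1) to $\Psi_jv$ with
$$z_{j-1}=1-2u,\qquad z_j=1+u,\qquad u=\frac1{4j},$$
and all other $z_i$ equal to 1.

Put $\beta=4j^22^j$. Then $b_{j-1}\le\beta$ and $b_j\ge2\beta(1+2/j)$. On each component of $F_j$, the logarithm of the weight in (A.1) is at least
$$-\beta(2u+4u^2)+2\beta(1+2/j)(u-u^2/2)\ge\beta(4u/j-7u^2)\ge2^{j+1}.$$
Therefore $0\preceq E_j\preceq e^{-2^{j+1}}T_{\tau_j}A$, and $\|E_j\|_2\le e^{-2^{j+1}}$.

**The main term.** Apply (A.1) to $\Psi_J$, now treating $g$ as another variable, with variance weight $e^{-2\tau_J}\le p_J/6$. Take $z=6$ for $g$, $z_J=1/6$, and all other $z_i$ equal to 1. The part of $\Phi_J$ of degree $l$ in $g$ has squared norm at most
$$6^{b_J-l}\,\mathbb E\operatorname{tr}A\le6^{b_J-l}\sqrt N.$$

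View $\Phi_J(g)$ as an operator from $\mathbb R^N$ into the space of square-integrable vector functions of $g_0,\dots,g_J$, with the Hilbert–Schmidt norm. Then $Q_J=\Phi_J^T\Phi_J\preceq T_{\tau_J}A$, so $\|\Phi_J\|_4\le N^{1/4}$. By hypercontractivity, the part of degree greater than $L$ satisfies
$$\|\Phi_J^{>L}\|_4\le N^{1/4}6^{b_J/2}\sum_{l>L}2^{-l/2}\le N^{1/4}e^{-7H}.$$
Dropping this part shows that $Q_J$ is within $\eta=3\sqrt N e^{-7H}$ of $\Sigma$ in $\|\cdot\|_2$.

**The recursion.** Let $\delta(t)$ be the supremum of the distance from $T_tA$ to $\Sigma$, over all PSD-valued $A$ with $\|A\|_2\le1$. Then $\delta(t)\le1$. Each $E_j$ is PSD-valued, so (A.2) gives, for $t\ge2$,
$$\delta(t)\le\eta+2^{-1/2}\delta(t-\tau_0)+\sum_{j=1}^Je^{-2^{j+1}}\delta(t-\tau_j).$$
With $\kappa=2^J/20\ge7H$,
$$2^{-1/2}e^{\kappa\tau_0}+\sum_{j=1}^Je^{-2^{j+1}+\kappa\tau_j}\le2^{-1/2}e^{1/20}+\sum_{j\ge1}e^{-1.9\cdot2^j}<\frac45 .$$
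The bound $\delta(t)\le e^{-\kappa(t-2)}+5\eta$ is trivial for $t\le2$. It follows for all $t$ by induction in steps of length $\tau_0$. In particular,
$$\delta(3)\le16\sqrt Ne^{-7H}<\sqrt Ne^{-6H},$$
which proves the lemma. ∎
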